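# Multidimensional Dynamic Pricing for Revenue Maximization with Gross Substitutes

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller repeatedly posts prices for $d$ indivisible goods and sees only what each buyer purchases. The buyers have gross substitutes valuations drawn from an arbitrary unknown distribution. We show that $(d\log\frac1\alpha)^{O(d)}\alpha^{-4}$ rounds suffice to learn a pricing whose revenue is within $\alpha$ of optimal, subject to supply constraints. With a fixed inventory and $T$ buyers, this gives regret $\tilde O(T^{4/5})$ for every fixed $d$. Bounds based on Lipschitz demand have an exponent that tends to $1$ as $d$ grows. We also show that learning the entire price-response function to accuracy $\varepsilon$ takes $\tilde\Theta(\varepsilon^{-4})$ rounds for every $d\ge2$.

The algorithm rests on a family of inequalities for the parity of the number of goods purchased. Some statistic beyond average demand is necessary: a seller who sees exact expected demand, but no individual purchases, needs $\alpha^{-\Omega(d)}$ queries. An exponential factor in $d$ is also unavoidable.

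## 1 Introduction

A store carries $d$ products, and each customer leaves with the basket she likes best at the current prices. The store has limited stock, does not know the distribution of its customers' valuations, and wants to maximize revenue. It can change its prices and read the receipts. How many customers does it need?

The obvious method is to try every price vector on a grid. If expected demand is Lipschitz in the prices, this gives regret of order $T^{(d+1)/(d+2)}$ over $T$ rounds, so each additional product worsens the rate. Without the Lipschitz assumption, even bounding the loss from the grid under supply constraints has been an obstacle [Sli19, §10.4.3]. The usual remedy is to assume that demand is linear or that revenue is concave. Such properties do not follow from standard models of individual buyers.

Roth, Slivkins, Ullman and Wu [RSUW16] proposed placing assumptions on the individual valuations instead, and none on their distribution. They carried out this program for welfare. For revenue, their technique needs divisible goods and valuations that are all homogeneous of one common degree. They asked whether weaker assumptions suffice.

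We answer this question for indivisible goods under the standard assumption for such markets, *gross substitutes*. This class contains additive, unit-demand, multi-demand, assignment and weighted matroid rank valuations. For any population of such buyers, the exponent of the learning rate is bounded independently of $d$.

### 1.1 Our Contributions

Marginal values lie in $[0,1]$. Let $x(p)$ be the expected bundle purchased at prices $p$, and let $\mathrm{Rev}(p)$ be the expected revenue, net of any known production costs. Both extend to distributions $\mathcal D$ over prices by averaging. Let $\mathrm{OPT}(s)$ be the supremum of $\mathrm{Rev}(\mathcal D)$ subject to $x(\mathcal D)\le s$.

**Revenue maximization.** Our main result needs only the *pairwise improvement* property: every suboptimal bundle can be improved by changing the status of at most two goods. This covers all gross substitutes valuations and some complementarities.

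**Theorem 1.1.** *Suppose that all valuations have the pairwise improvement property. Given $\alpha,\delta\in(0,\frac14)$ and $s\in\mathbb R_+^d$, there is an algorithm that uses*
$$\big(d\log\tfrac1\alpha\big)^{O(d)}\,\alpha^{-4}\log\tfrac1\delta$$
*rounds and, with probability at least $1-\delta$, outputs $\mathcal D$ with $x(\mathcal D)\le s$ and $\mathrm{Rev}(\mathcal D)\ge\mathrm{OPT}(s)-\alpha$.*

**Theorem 1.2 (Limited supply).** *Under the same assumption, for every horizon $T$ and every initial inventory, there is a pricing policy with expected regret $(d\log T)^{O(d)}T^{4/5}$. The benchmark is the best dynamic pricing policy that knows the buyer distribution.*

Neither theorem assumes that demand is continuous.

**Learning demand.** For the task of predicting demand at all prices, we determine the exponent exactly. Some continuity is needed here, but it enters the bound only through a logarithm.

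**Theorem 1.3.** *Suppose that the valuations are gross substitutes and that $x$ is $\Lambda$-Lipschitz in the $\ell_\infty$ norm, where $\Lambda\ge1$. Let $\varepsilon,\delta\in(0,\frac14)$.*

*(a) With $(\log\frac\Lambda\varepsilon)^{O(d)}\varepsilon^{-4}\log\frac1\delta$ rounds, one can find $\hat x$ such that $\sup_p\|\hat x(p)-x(p)\|_\infty\le\varepsilon$ with probability at least $1-\delta$.*

*(b) For every $d\ge2$, success probability $2/3$ requires $\Omega(\varepsilon^{-4})$ rounds, even if $\Lambda=O(\varepsilon^{-6})$.*

**Lower bounds for revenue.** The following bounds hold without costs or supply constraints, for finding an $\alpha$-optimal pricing with probability $2/3$.

**Theorem 1.4.**

*(a) Fix $d\ge4$. If each query $p$ returns the exact vector $x(p)$ instead of a purchase, then $\Omega_d(\alpha^{-(d-1)/2})$ queries are needed for gross substitutes buyers.*

*(b) When purchases are observed, $\Omega(2^d/\sqrt d)$ rounds are needed for gross substitutes buyers at $\alpha=1/64$.*

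*(c) For unit-demand buyers and each fixed $k\ge2$, $\Omega_k(d^k)$ rounds are needed at $\alpha=2^{-k-6}$.*

By (a), Theorem 1.1 cannot be obtained by treating purchases merely as noisy evaluations of $x$. By (c), the $\mathrm{poly}(d,1/\alpha)$ guarantee of [RSUW16] for welfare has no counterpart for revenue.

**Remark.** We do not determine the exact exponent for revenue. It lies between $3$ and $4$, since a single good already requires $\Omega(\alpha^{-3})$ rounds [KL03, PSTW23]. Our bounds also count rounds rather than computation: the final step solves a linear program of size $(d/\alpha)^{O(d)}$.

### 1.2 Our Techniques

A multivariate distribution function can be learned by a tree search. Its alternating sum over the corners of a box is the mass of that box, and a box of small mass need not be explored further. Demand lacks this property, because alternating sums from different buyers can cancel.

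**Example 1.5.** Take two goods. Buyer A values the first good she obtains at $\frac12$ and the second at $0$. Buyer B values the first at $1$ and the second at $\frac12$. Set each price slightly above or slightly below $\frac12$. The numbers of goods purchased are as follows.

| | high, high | low, high | high, low | low, low | alternating sum |
|---|---|---|---|---|---|
| A | 0 | 1 | 1 | 1 | $-1$ |
| B | 1 | 1 | 1 | 2 | $+1$ |

The sums cancel. However, if each count $n$ is replaced by $(-1)^n$, both sums become $2$.

We prove that the alternating sum of parities is nonnegative on every box, in every dimension. It therefore defines a positive measure that the seller can estimate. Once the price of good $j$ is fixed, a measure of this kind dominates the alternating sums of the demand for $j$.

The inner layer of the algorithm uses this measure to guide a tree search. It spends about $\alpha^{-3}$ rounds for each fixed value of $p_j$. The outer layer shows that about $1/\alpha$ values of each price suffice.

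### 1.3 Related Work

First, Besbes and Zeevi [BZ12] obtain regret $\tilde O(T^{1-1/(d+3)})$ for multi-product pricing with limited supply and Lipschitz demand. Bandits with knapsacks [BKS18] improves the exponent to $(d+1)/(d+2)$, as explained in [Sli19].

Second, several papers optimize from revealed preferences. Profit can be maximized for homogeneous valuations [RUW16] and for separable valuations [JMT18]. Teng and Wang [TW25] learn prices for a unit-demand buyer with independent values. Goldberg, Lock and Marmolejo-Cossío [GLM20] learn a single substitutes valuation from exact demand queries. Aggregate demand suffices to compute market-clearing prices [PW17], in contrast with Theorem 1.4(a).

Third, the closest technical work is that of Castiglioni, Lunghi and Marchesi [CLM26]. They learn a multivariate distribution function from one-bit feedback in $\tilde O(\varepsilon^{-3})$ rounds in any fixed dimension. Our inner layer adapts their idea of refining only heavy boxes. The new ingredient is a measure to which this idea applies. Theorem 1.3(b) shows that our estimation problem is strictly harder than theirs.

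Finally, the parity inequalities resemble those of Block and Marschak [BM60] for single choices. Their proof imitates deletion and contraction for the Tutte polynomial of a matroid morphism [LV80]. Our rounding lemma refines the idea, attributed to Nisan, of giving larger discounts on more profitable options [BBHM05]. Theorem 1.4(c) hides a parity, as in statistical query lower bounds [Fel12].

### 1.4 Map of the Paper

Section 2 sets up the model. Sections 3, 4 and 5 prove Theorems 1.1, 1.3(a) and 1.2, respectively. Section 6 lists open questions. The lower bounds are proved in the appendices.

## 2 Model and Preliminaries

A valuation is a function $v:2^{[d]}\to\mathbb R_+$ with $v(\emptyset)=0$ and $0\le v(S+j)-v(S)\le1$. For a vector $p$, write $p(S)=\sum_{j\in S}p_j$. The demand set is
$$D_v(p)=\arg\max_S\,[v(S)-p(S)].$$
In each round, the seller posts $p\in\mathbb R_+^d$ and a fresh buyer $v\sim\psi$ purchases a bundle in $D_v(p)$. The seller observes this bundle and does not know $\psi$. Ties are broken arbitrarily, and the benchmark $\mathrm{OPT}(s)$ may break them in the seller's favor.

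Given known costs $c\in[0,1]^d$, we set $\mathrm{Rev}(p)=\langle p-c,x(p)\rangle$. A good priced above $1$ is never bought, and we call it *withheld*. The net revenue from one buyer lies in $[-d,d]$.

**Definition 2.1.** Bundles $S,S'$ are *neighbors* if $|S\triangle S'|\le2$. A valuation has the *pairwise improvement* property if, for all $p\in\mathbb R^d$, every $S\notin D_v(p)$ has a neighbor of strictly larger utility.

A valuation is gross substitutes exactly when the improving move can always be taken to add one good, drop one good, or swap one good for another ([GS99]; see [Pae17]). Relaxations that allow larger moves are studied by Nguyen and Vohra [NV24]. In Sections 2–5, every valuation has the pairwise improvement property.

**Lemma 2.2.** *Fix $v$ and $q\in\mathbb R^d$.*

*(a) If $S\in D_v(q)$ does not maximize $m(\cdot)$ over $D_v(q)$, where $m\in\mathbb R^d$, then some neighbor $S'\in D_v(q)$ has $m(S')>m(S)$.*

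*(b) If a function $f$ agrees on every two neighbors in $D_v(q)$, then $f$ takes a single value on all bundles demanded at prices near $q$.*

*For gross substitutes, neighbors may be restricted to additions, removals and swaps.*

*Proof.* For small $t>0$, the bundle $S$ in (a) is not demanded at $q-tm$, so it has an improving neighbor $S'$ at those prices. If $t$ is small enough, this forces $S'\in D_v(q)$ and hence $m(S')>m(S)$.

For (b), fix $S^*\in D_v(q)$. Apply (a) repeatedly, with $m=1$ on $S^*$ and $m=-1$ elsewhere. This connects every member of $D_v(q)$ to $S^*$ through neighbors. Finally, $D_v(p)\subseteq D_v(q)$ for $p$ near $q$. ∎

**The price grid.** A price vector $p$ is *regular* for $v$ if all $2^d$ bundles have different utilities. We then write $S_v(p)$ for the purchase.

Let $\gamma=2^{-L}$ with $L\ge1$, and draw $\xi$ uniformly from $(0,\gamma)^d$. Define
$$G=\prod_{j=1}^d\{\xi_j,\ \xi_j+\gamma,\ \dots,\ \bar p_j\},\qquad \bar p_j=\xi_j+1 .$$
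The price $\bar p_j$ withholds good $j$. For each $v$, all points of $G$ are regular with probability one. By Fubini's theorem, almost every $\xi$ makes them regular for $\psi$-almost every $v$. We fix such a $\xi$ and ignore the exceptional valuations.

## 3 A General Algorithm for Revenue Maximization

We proceed in three steps. We first establish the parity inequalities for a single valuation. We then use them to estimate demand on $G$. Last, we turn the estimates into a feasible, nearly optimal pricing.

### 3.1 The Parity Inequalities

For $K\subseteq[d]$, a *$K$-box* $B$ consists of intervals $[a_k,b_k]$ for $k\in K$, together with fixed prices for the other goods. For $A\subseteq K$, its corner $p^A$ has price $a_k$ for $k\in A$ and price $b_k$ for $k\in K\setminus A$. The box is regular if all its corners are. For a regular box and a function $f$ on bundles, put
$$\Delta_Bf=\sum_{A\subseteq K}(-1)^{|A|}f\big(S_v(p^A)\big).$$
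This quantity is additive when a box is cut in two. All but finitely many cutting positions leave both halves regular.

We use the functions $\chi_K(S)=(-1)^{|S\cap K|}$ and $\mathbf 1_j(S)=\mathbf 1[j\in S]$.

**Lemma 3.1 (Positivity).** *Every regular $K$-box satisfies $\Delta_B\chi_K\ge0$.*

*Proof.* We use induction on $|K|$, for all choices of the fixed prices. If $K=\emptyset$, the sum is $1$.

Two neighbors with different values of $\chi_K$ differ in exactly one good $k\in K$. As the prices outside $K$ are fixed, they tie at only one value of $p_k$. Call these finitely many values the *breakpoints* of coordinate $k$. By Lemma 2.2(b), the value $\chi_K(S_v(p))$ depends only on the position of each $p_k$ among its breakpoints.

By additivity, we may assume that each side of $B$ contains at most one breakpoint. If some side contains none, the sum is zero. Otherwise, let $q\in B$ be the point whose coordinates in $K$ are these breakpoints. Shrinking $B$ around $q$ does not change the sum.

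Choose $h>0$ so small that the $K$-cube of radius $h$ around $q$ lies in $B$, and $D_v(p)\subseteq D_v(q)$ throughout this cube. Pick $k\in K$. Shrink $B$ to a regular box with the following two properties:

- Both endpoints in coordinate $k$ are at distance between $h/2$ and $h$ from $q_k$.
- All other endpoints are within $h/(4d)$ of the corresponding coordinate of $q$.

Suppose that the bundles in $D_v(q)$ all contain $k$, or all omit $k$. Then $p_k$ does not affect the purchase inside the box, and the sum is zero.

Otherwise, the change in $p_k$ outweighs all the other changes together. So good $k$ is bought at every corner of the face $B^-$ where $p_k$ is low, and at no corner of the opposite face $B^+$. Hence $\chi_K=-\chi_{K-k}$ on $B^-$ and $\chi_K=\chi_{K-k}$ on $B^+$. By induction,
$$\Delta_B\chi_K=\Delta_{B^+}\chi_K-\Delta_{B^-}\chi_K=\Delta_{B^+}\chi_{K-k}+\Delta_{B^-}\chi_{K-k}\ge0.\qquad∎$$

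**Lemma 3.2 (Domination).** *If $K\ne\emptyset$ and $j\notin K$, every regular $K$-box satisfies $|\Delta_B\mathbf 1_j|\le\frac12\Delta_B\chi_K$.*

*Proof.* Two distinct bundles that agree on $K$ never tie in $B$, since they would then tie at a corner.

Consider neighbors with different values of $\mathbf 1_j$. If they tie in $B$, their symmetric difference is $\{j,k\}$ for some $k\in K$. They tie at a value $p_k=\pm p_j+\text{constant}$. Call these values *breakpoints of the first kind*.

Now consider neighbors with different values of $\chi_{K+j}$. If they tie in $B$, they differ in exactly one $k\in K$ and agree on $j$. They tie at a value of $p_k$ that does not depend on $p_j$. Call these values *breakpoints of the second kind*.

A small change in $p_j$ preserves the purchases at all corners and moves only the breakpoints of the first kind. So we may assume that no breakpoint is of both kinds. Cut $B$ into regular boxes with at most one breakpoint on each side. It suffices to prove the inequality for each such box $B'$.

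If some side of $B'$ has no breakpoint of the first kind, then $\Delta_{B'}\mathbf 1_j=0$ by Lemma 2.2(b). The inequality then follows from Lemma 3.1.

Otherwise, no side has a breakpoint of the second kind, so $\chi_{K+j}$ is constant on $B'$. Since $\chi_K=\chi_{K+j}\,(1-2\cdot\mathbf 1_j)$, we get $|\Delta_{B'}\chi_K|=2|\Delta_{B'}\mathbf 1_j|$. Lemma 3.1 removes the absolute value on the left. ∎

### 3.2 Inner Layer: Learning Demand with One Price Fixed

**Lemma 3.3.** *Fix a good $j$ and a grid price $t$ for it. Using $(2L)^{O(d)}\varepsilon^{-3}\log\frac1{\varepsilon\delta}$ rounds, one can estimate $x_j(p)$ within $\varepsilon$ simultaneously for all $p\in G$ with $p_j=t$, with probability at least $1-\delta$.*

*Proof.* For each $K\subseteq[d]-j$, consider the $K$-boxes with corners in $G$ in which $p_j=t$ and all goods outside $K+j$ are withheld. Define
$$\sigma(B)=\mathbb E_v\,\Delta_B\mathbf 1_j,\qquad \mu(B)=\mathbb E_v\,\Delta_B\chi_K .$$
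Both are additive. By Lemmas 3.1 and 3.2, we have $0\le\mu(B)\le2^d$ and $|\sigma(B)|\le\mu(B)$. Inclusion–exclusion gives
$$x_j(p)=\sum_{K\subseteq[d]-j}(-1)^{|K|}\,\sigma\Big(\prod_{k\in K}[p_k,\bar p_k]\Big).\tag{1}$$

Call a box *dyadic* if each side is obtained from the full range $[\xi_k,\bar p_k]$ by at most $L$ halvings. Each interval $[p_k,\bar p_k]$ splits into at most $L$ dyadic intervals. So (1) expands into at most $(L+1)^d$ dyadic terms. Put $\eta=\varepsilon/(3(L+1)^d)$. It suffices to estimate $\sigma$ within $3\eta$ on every dyadic box.

For each $K$, arrange the dyadic boxes in a tree. The root has full sides. The parent of any other box is obtained by doubling its first side that is not full. Each box has at most $2d$ children. Starting from the root, visit a box $B$ as follows.

1. Post each corner of $B$ repeatedly, and compute estimates $\hat\sigma(B)$ and $\hat\mu(B)$ with error at most $\eta$.
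2. If $\hat\mu(B)\ge2\eta$, visit the children of $B$.

Set $\hat\sigma(B)=0$ for every unvisited box.

Suppose that all estimates are accurate. An unvisited box lies in a visited box with $\mu<3\eta$, so its error is at most $3\eta$, as required. A box whose children are visited has $\mu\ge\eta$. Dyadic boxes of the same shape have disjoint interiors, and there are at most $(L+1)^d$ shapes. Hence the number of visits, over all $K$, is at most
$$M=2^d\big(1+2d\,(L+1)^d\,2^d/\eta\big).$$

We stop the search if it exceeds $M$ visits. Each visit uses fresh buyers. By Hoeffding's inequality, $O(4^d\eta^{-2}\log(2^dM/\delta))$ rounds per corner make a visit accurate with probability at least $1-\delta/M$, conditionally on the past. A union bound completes the proof. ∎

If some goods are to be withheld permanently, the same procedure works with $K$ restricted to the other goods.

### 3.3 Outer Layer: Revenue Maximization

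Let $\mathrm{OPT}_G(s)$ be the optimum over distributions supported on $G$. Rounding a price vector may change consumption sharply. We therefore round only after moving the supply constraints into the objective.

**Lemma 3.4 (Rounding).** *For all $s\ge0$, $\mathrm{OPT}_G(s)\ge\mathrm{OPT}(s)-d(d+1)\gamma$.*

*Proof.* Put $\tau=(d+1)\gamma$. We claim that for all $p,\lambda\in\mathbb R_+^d$ there is $p'\in G$ such that, for all $v$ and all $S\in D_v(p)$,
$$(p'-\lambda)(S_v(p'))\ge(p-\lambda)(S)-d\tau.\tag{2}$$

Let $m=p-\lambda-\tau\mathbf 1$, and renumber the goods so that $|m_1|\le\dots\le|m_d|$. Choose a discount vector $g$ with
$$p_j-g_j\in\xi_j+\gamma\mathbb Z,\qquad j\gamma\le|g_j|<(j+1)\gamma,\qquad g_j>0\iff m_j>0 .$$
All prices $p_j-g_j$ are positive, because $m_j>0$ implies $p_j>\tau$. So $p'=\min(p-g,\bar p)$ lies in $G$, and it induces the same demand as $p-g$.

For neighbors $S,S'$, the inequality $m(S')>m(S)$ implies $g(S')>g(S)$. Indeed, the good of largest index in $S\triangle S'$ must contribute positively to $m(S')-m(S)$, and this good determines the sign of $g(S')-g(S)$. By Lemma 2.2(a), a bundle that maximizes $g$ over a demand set therefore also maximizes $m$ over it.

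Let $\phi(t)=\max\{m(S):S\in D_v(p-tg)\}$, which is a step function of $t$. Just before $t$, the demand set is a subset of $D_v(p-tg)$. Just after $t$, it consists of the maximizers of $g$ in $D_v(p-tg)$. Hence $\phi$ is nondecreasing. Since $g\le\tau\mathbf 1$,
$$(p'-\lambda)(S_v(p'))\ge m(S_v(p'))=\phi(1)\ge\phi(0)\ge m(S),$$
which proves (2).

By linear programming duality, there is $y\ge0$ with
$$\mathrm{OPT}_G(s)=\langle y,s\rangle+\max_{p'\in G}\langle p'-c-y,x(p')\rangle .$$
For any $\mathcal D$ with $x(\mathcal D)\le s$, inequality (2) with $\lambda=c+y$ now gives
$$\mathrm{Rev}(\mathcal D)\le\langle y,s\rangle+\mathbb E_{p\sim\mathcal D}\langle p-c-y,x(p)\rangle\le\mathrm{OPT}_G(s)+d\tau.\qquad∎$$

The next lemma leaves room for estimation errors, even when some supplies are very small.

**Lemma 3.5 (Slack).** *Let $\mathcal D$ be a distribution on $G$ and let $\eta\ge0$. By randomly withholding goods, one can obtain $\mathcal D'$ with*
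$$x(\mathcal D')\le(x(\mathcal D)-\eta\mathbf 1)_+\qquad\text{and}\qquad\mathrm{Rev}(\mathcal D')\ge\mathrm{Rev}(\mathcal D)-2d(d+1)^d\eta .$$

*Proof.* Let $y=x(\mathcal D)$, and number the goods so that $y_1\le\dots\le y_d$. We process them in this order. Let $e_j$ be the probability that the first $j$ steps change the buyer's purchase, with $e_0=0$.

At step $j$, let $x_j$ be the current demand for good $j$. If $x_j\le(y_j-\eta)_+$, do nothing. Otherwise, withhold all of the goods $1,\dots,j$ with the probability $\pi$ that satisfies $(1-\pi)x_j=(y_j-\eta)_+$. This meets the target for $j$ and preserves the earlier targets.

Since $x_j\le y_j+e_{j-1}$, we have $\pi x_j\le\eta+e_{j-1}$. Each earlier good has demand at most $(y_j-\eta)_+<x_j$. A buyer changes her purchase only if it contained a newly withheld good, so $e_j\le e_{j-1}+d(\eta+e_{j-1})$. Thus $e_d\le(d+1)^d\eta$, and each change costs at most $2d$. ∎

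**The algorithm.** Let $\gamma$ be the largest power of two that is at most $\alpha/(2d(d+1))$, and let $\varepsilon=\alpha/(16(d+1)^{d+2})$.

1. Draw the grid $G$. Permanently withhold the goods in $J=\{j:s_j\le2\varepsilon\}$.
2. Apply Lemma 3.3 to every $j\notin J$ and every grid price for $j$, dividing the failure probability $\delta$ evenly. Call the estimates $\hat x$.
3. Among distributions on $G$ that withhold $J$, output one that maximizes $\mathbb E\langle p-c,\hat x(p)\rangle$ subject to $\hat x_j(\mathcal D)\le s_j-\varepsilon$ for all $j\notin J$.

*Proof of Theorem 1.1.* There are at most $d(1+1/\gamma)$ calls to Lemma 3.3, which gives the stated number of rounds. Suppose that all estimates are accurate. Then any output satisfies $x(\mathcal D)\le s$.

Start from a distribution attaining $\mathrm{OPT}_G(s)$ and withhold $J$. This changes the purchase with probability at most $2d\varepsilon$. Next apply Lemma 3.5 with $\eta=(2d+2)\varepsilon$. The result has $x_j\le s_j-2\varepsilon$ for all $j\notin J$, so it is feasible in step 3.

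Estimated and true revenues differ by at most $2d\varepsilon$. The output therefore falls short of $\mathrm{OPT}_G(s)$ by at most
$$4d^2\varepsilon+4d(d+1)^{d+1}\varepsilon+4d\varepsilon\le\alpha/2 .$$
Lemma 3.4 accounts for the other $\alpha/2$. ∎

## 4 Learning the Price-Response Function

On a very fine grid, we cannot afford to apply Lemma 3.3 to every value of $p_j$. For gross substitutes, the parity inequalities also tell us which values to use.

Let $I$ be an interval between two grid prices for good $j$. For $K\ni j$, let $B_K(I)$ be the $K$-box with side $I$ in coordinate $j$, full sides in the rest of $K$, and all other goods withheld. Define
$$W_j(I)=\sum_{K\ni j}\mathbb E_v\,\Delta_{B_K(I)}\chi_K .$$
This quantity is nonnegative, additive in $I$, and at most $3^d$.

**Lemma 4.1.** *Suppose that the valuations are gross substitutes. Let $p\in G$, and let $p'=\min(p+t\mathbf 1,\bar p)$, where $t\ge0$ is a multiple of $\gamma$ and $p_j+t\le\bar p_j$. Then*
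$$|x_j(p)-x_j(p')|\le W_j([p_j,p_j+t]).$$

*Proof.* Put $I=[p_j,p_j+t]$. Fix a valuation that buys $j$ at exactly one of $p$ and $p+t\mathbf 1$. It suffices to show that $\Delta_{B_K(I)}\chi_K\ge1$ for some $K\ni j$.

Translate the segment between these two points by a small generic positive vector. The purchases at its endpoints do not change. Each point of the segment now lies on at most one hyperplane where two bundles tie. Moreover, bundles of equal size never tie on the segment, because their utility difference is constant along it.

At some point $q$ of the segment, one demanded bundle contains $j$ and another does not. By Lemma 2.2, two such bundles differ by an addition, a removal or a swap. A swap has been excluded, so $D_v(q)=\{S,S+j\}$ for some $S$. In particular, $q_j$ is a marginal value of $v$. The endpoints of $I$ are not marginal values, so $q_j$ is interior to $I$ if the translation is small enough.

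Take two generic points near $q$ that differ only in coordinate $j$ and lie on opposite sides of $q_j$. Their purchases have different parities. Lowering any coordinate above $\bar p_k$ to $\bar p_k$ does not change this.

Apply inclusion–exclusion, as in (1), to the other coordinates. It expresses the difference of these two parities as a signed sum of terms $\Delta_B\chi_K$, where $K\ni j$ and $B$ is a regular sub-box of $B_K(I)$. One of these integers is nonzero. Lemma 3.1 and additivity give $\Delta_{B_K(I)}\chi_K\ge\Delta_B\chi_K\ge1$. ∎

*Proof of Theorem 1.3(a).* Choose $\gamma\le\varepsilon/(3\Lambda)$ with $L=O(\log(\Lambda/\varepsilon))$, and let $\eta=\varepsilon/9$.

For each $j$, search the dyadic intervals of coordinate $j$, starting from the full range. Estimate $W_j(I)$ within $\eta$. Split $I$ if the estimate is at least $2\eta$ and $I$ is longer than $\gamma$. As in Lemma 3.3, only $O(L3^d/\eta)$ intervals are visited. Apply Lemma 3.3 with accuracy $\varepsilon/3$ at all their endpoints, dividing the failure probability evenly. This uses the stated number of rounds.

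Now let $p\in G$. If $p_j$ is one of these endpoints, we already have an estimate of $x_j(p)$. Otherwise, $p_j$ is interior to a visited interval $I$ with $W_j(I)\le3\eta$. Raise all prices equally, capping them at $\bar p$, until $p_j$ reaches the right endpoint of $I$. By Lemma 4.1, the estimate at that point is within $2\varepsilon/3$ of $x_j(p)$.

Finally, any price vector can be capped at $\bar p$ and rounded to $G$. By the Lipschitz assumption, this adds error at most $\varepsilon/3$. ∎

## 5 Limited Supply: Proof of Theorem 1.2

The seller starts with $Ts_j$ units of good $j$ and must withhold a good once it sells out. Under any policy, the prices in a round are independent of that round's buyer. Averaging over rounds gives a price distribution with expected consumption at most $s$. So every policy earns at most $T\cdot\mathrm{OPT}(s)$ in expectation.

Take $\alpha=T^{-1/5}$ and $\delta=1/T$. Let $T_0=(d\log T)^{O(d)}T^{4/5}$ be the bound from Theorem 1.1. We may assume that $T$ exceeds both $T_0$ and an absolute constant, since otherwise the claim is trivial. Define
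$$\eta=\frac{T_0+\sqrt{T\ln T}}{T},\qquad s'=(s-\eta\mathbf 1)_+ .$$
Run the algorithm with supply vector $s'$. In each remaining round, draw prices independently from its output.

A good with $s'_j=0$ is never offered. For any other good, exploration uses at most $T_0$ units. If the algorithm succeeds, Hoeffding's inequality shows that the remaining rounds use fewer than $Ts'_j+\sqrt{T\ln T}$ units, except with probability $T^{-2}$. Thus, with probability at least $1-T^{-1}-dT^{-2}$, the algorithm succeeds and no offered good sells out.

Lemmas 3.4 and 3.5 give $\mathrm{OPT}(s')\ge\mathrm{OPT}(s)-\alpha-2d(d+1)^d\eta$. The regret is therefore at most
$$2dT_0+2\alpha T+2d(d+1)^d\eta T+O(d^2)=(d\log T)^{O(d)}T^{4/5}.\qquad∎$$

## 6 Conclusions and open questions

A standard assumption on individual buyers keeps the number of goods out of the exponent of the learning rate for revenue. To exploit it, the seller must look at which goods are bought together, and not only at how often each good sells.

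Two questions remain. First, what are the exact exponents for revenue and regret under gross substitutes? The lower bound of Theorem 1.3(b) uses features of demand on a scale much finer than $\varepsilon$, so it does not carry over to revenue. Second, suppose that an improving move may change up to $\Delta$ goods, for a constant $\Delta\ge3$. Is the exponent bounded in terms of $\Delta$ alone? Our argument uses $\Delta=2$ to ensure that parity changes only across coordinate hyperplanes.

## References

- [BBHM05] M.-F. Balcan, A. Blum, J. Hartline, Y. Mansour. Mechanism design via machine learning. FOCS 2005.
- [BKS18] A. Badanidiyuru, R. Kleinberg, A. Slivkins. Bandits with knapsacks. *J. ACM*, 2018.
- [BM60] H. Block, J. Marschak. Random orderings and stochastic theories of responses. In *Contributions to Probability and Statistics*, 1960.
- [BZ12] O. Besbes, A. Zeevi. Blind network revenue management. *Operations Research*, 2012.
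- [CLM26] M. Castiglioni, A. Lunghi, A. Marchesi. The sample complexity of uniform approximation for multi-dimensional CDFs and fixed-price mechanisms. arXiv:2602.10868.
- [Fel12] V. Feldman. A complete characterization of statistical query learning with applications to evolvability. *JCSS*, 2012.
- [GLM20] P. Goldberg, E. Lock, F. Marmolejo-Cossío. Learning strong substitutes demand via queries. arXiv:2005.01496.
- [GS99] F. Gul, E. Stacchetti. Walrasian equilibrium with gross substitutes. *J. Economic Theory*, 1999.
- [JMT18] Z. Ji, R. Mehta, M. Telgarsky. Social welfare and profit maximization from revealed preferences. arXiv:1711.02211.
- [KL03] R. Kleinberg, T. Leighton. The value of knowing a demand curve. FOCS 2003.
- [LV80] M. Las Vergnas. On the Tutte polynomial of a morphism of matroids. *Annals of Discrete Mathematics*, 1980.
- [NV24] T. Nguyen, R. Vohra. (Near) substitute preferences and equilibria with indivisibilities. *J. Political Economy*, 2024.
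- [Pae17] R. Paes Leme. Gross substitutability: an algorithmic survey. *Games and Economic Behavior*, 2017.
- [PSTW23] R. Paes Leme, B. Sivan, Y. Teng, P. Worah. Pricing query complexity of revenue maximization. SODA 2023.
- [PW17] R. Paes Leme, S. C. Wong. Computing Walrasian equilibria: fast algorithms and structural properties. SODA 2017.
- [RSUW16] A. Roth, A. Slivkins, J. Ullman, Z. S. Wu. Multidimensional dynamic pricing for welfare maximization. arXiv:1607.05397.
- [RUW16] A. Roth, J. Ullman, Z. S. Wu. Watch and learn: optimizing from revealed preferences feedback. STOC 2016.
- [Sli19] A. Slivkins. Introduction to multi-armed bandits. arXiv:1904.07272.
- [TW25] Y. Teng, Y. Wang. Learning optimal posted prices for a unit-demand buyer. arXiv:2506.02284.

## Appendix A: Proof of Theorem 1.3(b)

Both appendices use the following notation. For $z$ uniform on an interval $I$, let $\mathrm{sg}(z)$ be $+1$ on the upper half of $I$ and $-1$ on the lower half. Define
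$$h_I(a)=\mathbb E\big[\mathrm{sg}(z)\mathbf 1[z>a]\big]=-\mathbb E\big[\mathrm{sg}(z)\mathbf 1[z<a]\big].$$
This is the tent function that vanishes outside $I$ and equals $\frac12$ at its midpoint.

It suffices to treat $d=2$, since further goods can be given independent, additive, uniform values. Let $n=\lfloor1/(10\varepsilon)\rfloor$ be large, and let $\rho=n^{-6}$.

**The instances.** Consider the valuations
$$v(\{1\})=g_1,\qquad v(\{2\})=g_1+y,\qquad v(\{1,2\})=g_1+g_2+y,$$
where $g_1\ge g_2$. They are submodular on two goods, and hence gross substitutes.

Under $\psi_0$, draw the following independently and uniformly: a sign $o$, and numbers $y\in[0,\rho]$, $t\in[\frac14,\frac12]$, $t^-\in[0,\frac14]$ and $t^+\in[\frac12,\frac34]$. Set $(g_1,g_2)=(t,t^-)$ if $o=+1$, and $(g_1,g_2)=(t^+,t)$ if $o=-1$.

Divide the ranges of $t$ and $y$ into $n$ equal cells each. Let $\theta=(I,I')$ be a pair of cells, with $I'$ in the middle third of $[0,\rho]$. There are $\Omega(n^2)$ such pairs. We obtain $\psi_\theta$ by two changes.

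1. Choose the cells of $t$ and $y$ by shifting $I$ and $I'$ cyclically by the same uniformly random number of places.
2. When the shift is zero, multiply the density by $1+o\,\mathrm{sg}(t)\,\mathrm{sg}(y)$.

The purchase is determined by comparing $y$, $g_i$ and $g_i+y$ with prices and their difference. These variables have densities $O(1/\rho)$, so $\Lambda=O(\varepsilon^{-6})$.

**Their purchases.** Let $a\le b$ be the numbers $p_1$ and $p_2-y$ in sorted order. The buyer takes nothing if $a>g_1$, and both goods if $b<g_2$. Otherwise she takes one good, which is good 2 exactly when $y>p_2-p_1$. Given $t$ and $y$, she takes one good with probability
$$\tfrac12\big(\mathbf 1[a<t]-\mathbf 1[b<t]\big)+\tfrac12\big(\Pr[a<t^+]-\Pr[b<t^-]\big).\tag{3}$$

Condition on $y$ and on the cell of $t$. The probabilities of buying zero, one or two goods vary with $y$ by $O(n\rho)$. If $|p_1-p_2|>\rho$, the identity of the single good does not depend on $y$. If $|p_1-p_2|\le\rho$, the first term of (3) has conditional mean $O(n\rho)$, and the second depends only on $y$.

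So the conditional probability of each purchase is within $O(n\rho)$ of a function of $y$ alone, or of the cell of $t$ alone. The first change preserves both marginals. It therefore alters purchase probabilities by only $O(n\rho)$.

For the second change, weight the outcomes by $o\,\mathrm{sg}(t)$, with $t$ uniform on $I$. Given $y$, the outcomes with zero, one and two goods have weighted means
$$-\tfrac12h_I(a),\qquad\tfrac12\big(h_I(a)+h_I(b)\big),\qquad-\tfrac12h_I(b).$$
Each varies with $y$ by $O(n\rho)$. Now multiply by $\mathrm{sg}(y)$ and average over $I'$. Up to $O(n\rho)$, only the dependence through the event $y>p_2-p_1$ survives.

Hence the purchase law under $\psi_\theta$ is within $O(n\rho)$ of an *ideal* law. The ideal law is obtained from the law under $\psi_0$ by moving mass
$$\tfrac1n\,h_I(p_1)\,h_{I'}(p_2-p_1)\tag{4}$$
from the bundle $\{1\}$ to the bundle $\{2\}$.

**Indistinguishability.** The maximum of (4) is $1/(4n)\ge2.5\varepsilon$. So no estimate is $\varepsilon$-accurate for both $\psi_0$ and $\psi_\theta$. For a successful algorithm, the two transcripts must then be at total variation distance at least $\frac13$, for every $\theta$.

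For each $p$, expression (4) is nonzero for at most one $\theta$. When it is nonzero, both singletons have probability $\Omega(1)$ under $\psi_0$. The Kullback–Leibler divergence between the law under $\psi_0$ and the ideal law is then $O(n^{-2})$.

By the chain rule, the divergence between the $T$-round transcripts is $O(Tn^{-4})$ on average over $\theta$. By Pinsker's inequality, the true transcripts have average distance $O(\sqrt{Tn^{-4}}+Tn\rho)$. This forces $T=\Omega(n^4)$. ∎

## Appendix B: Proof of Theorem 1.4

We first make revenue constant over a large set of prices, and then hide an improvement in that set. Let $R\in[\frac1{16},1]$ have the equal-revenue distribution $\Pr[R\ge t]=1/(16t)$. It has an atom of mass $\frac1{16}$ at $1$.

**Lemma B.1.** *For every $v$ and $p$, a buyer with valuation $Rv$ pays at most $v([d])/16$ in expectation. Equality holds if she buys nothing when $R=\frac1{16}$ and buys a bundle of value $v([d])$ when $R=1$.*

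*Proof.* Let $u(t)=\max_S[tv(S)-p(S)]$. For almost every $t$, the buyer with $R=t$ pays $tu'(t)-u(t)=t^2(u(t)/t)'$. Let $S$ be the purchase at $R=1$. Integrating against the density $1/(16t^2)$ and adding the atom gives
$$\tfrac1{16}u(1)-u(\tfrac1{16})+\tfrac1{16}p(S)=\tfrac1{16}v(S)-u(\tfrac1{16}).\qquad∎$$

Given a base instance $\psi_0$ and alternatives $\psi_\theta$, let $e_\theta(p)$ be the total variation distance between their responses to the query $p$. For the exact demand oracle, this is the indicator that their demand vectors differ.

**Lemma B.2.** *Suppose that the optimal revenue is at most $V$ under $\psi_0$, and at least $V+2\alpha$ under every $\psi_\theta$. Suppose also that $\mathbb E_\theta\,e_\theta(p)\le\eta\le\alpha/(3d)$ for all $p$. Then at least $1/(3\eta)$ queries are needed.*

*Proof.* Couple the runs of a $T$-query algorithm on $\psi_0$ and on a random $\psi_\theta$. They diverge with probability at most $T\eta$. The output $\mathcal D$ of the run on $\psi_0$ is independent of $\theta$, and its revenue under $\psi_\theta$ is at most $V+d\,\mathbb E_{p\sim\mathcal D}e_\theta(p)$. By Markov's inequality, it is $\alpha$-optimal for $\psi_\theta$ with probability at most $d\eta/\alpha\le\frac13$. Hence $\frac23\le T\eta+\frac13$. ∎

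**Proof of (a).** A buyer of type $(r,w)$ values a bundle at the sum of its $r$ largest weights $w_i$. This is a weighted matroid rank function. She breaks ties toward smaller bundles.

Let $Q=\prod_i[a_i,a_i+\frac1{8d}]$, where $a_i=\frac12+\frac{i-1}{2d}$. Under $\psi_0$, draw $r$ uniformly from $[d]$ and $\omega$ uniformly from $Q$, and set $w=R\omega$. For $p\in\frac14Q$, all prices exceed $\frac1{16}$, and the numbers $\omega_i-p_i$ are positive and increasing in $i$. By Lemma B.1, every such $p$ is optimal.

On a small cube $C$ around the center of $\frac14Q$, the density of $w$ is bounded below. So $\psi_0$ has a mixture component, of some weight $\beta=\beta(d)>0$, in which $r$ is uniform and $w$ is independent and uniform on $C$.

Take a large prime $n$ and divide $C$ into $n^d$ equal cells, indexed by $\mathbb Z_n^d$. For $\theta\in\mathbb Z_n^d$, obtain $\psi_\theta$ by two changes to this component.

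1. Draw $w$ uniformly from the cell $(\theta_i+A+iB)_{i\in[d]}$, where $A,B$ are independent and uniform in $\mathbb Z_n$.
2. When $A=B=0$ and $r=1$, multiply the density by $1+(-1)^{d-1}\prod_i\mathrm{sg}(w_i)$.

For almost every $w$, the number of values of $r$ for which good $i$ is bought equals
$$\mathbf 1[w_i>p_i]\Big(1+\sum_{l\ne i}\mathbf 1[w_l-p_l<w_i-p_i]\Big).$$
Each term involves at most two weights. The first change preserves the joint law of every two weights, so it has no effect on $x(p)$.

Let $I_1,\dots,I_d$ be the sides of the cell $\theta$. The second change adds to $x_i(p)$ the amount
$$\frac{\beta}{dn^2}\;\mathbb E_{w_i\in I_i}\Big[\mathrm{sg}(w_i)\,\mathbf 1[w_i>p_i]\prod_{l\ne i}h_{I_l}(w_i-p_i+p_l)\Big].$$
This vanishes unless the line $p+\mathbb R\mathbf 1$ meets the interior of the cell. A line meets the interiors of at most $dn$ cells, so we can take $\eta=dn^{1-d}$.

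When $p$ is the center of the cell, the expectation equals $\int_0^{1/2}(\frac12-t)^{d-1}\,dt>0$. So revenue there rises by $\Omega_d(n^{-2})$. For $d\ge4$, Lemma B.2 applies with $\alpha=\Theta_d(n^{-2})$ and gives a bound of $\Omega_d(n^{d-1})$ queries. Bertrand's postulate supplies a suitable $n$ for every small $\alpha$. ∎

**Proof of (b).** Let $r=\lfloor d/2\rfloor$ and $v_0(S)=\min(|S|,r)$. For an $r$-set $\theta$, let $v_\theta$ agree with $v_0$ except that $v_\theta(\theta)=r-1$. This is the rank function of the matroid whose bases are all $r$-sets other than $\theta$.

Let $\psi_0$ be the law of $Rv_0$. Under $\psi_\theta$, replace $v_0$ by $v_\theta$ when $R=1$. Break ties by a fixed order on bundles. The replacement matters only if the buyer $v_0$ would purchase $\theta$, so we can take $\eta=1/\binom dr$.

Price the goods in $\theta$ at $\frac14$ and all others at $\frac34$. This is optimal for $\psi_0$ by Lemma B.1. The buyer $v_\theta$ swaps one cheap good for an expensive one, which raises revenue by $\frac1{32}$. For large $d$, Lemma B.2 applies with $\alpha=\frac1{64}$. ∎

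**Proof of (c).** A buyer always likes good $d$, and likes each other good independently with probability $\frac12$. She values a bundle at $R$ if it contains a good she likes, and at $0$ otherwise. This defines $\psi_0$.

For a $k$-set $\theta\subseteq[d-1]$, obtain $\psi_\theta$ as follows: when $R=1$, condition on the buyer liking an even number of goods in $\theta$.

Sort the goods by price, breaking ties by index. The buyer takes the first good she likes, provided its price is at most $R$. The event that she takes the $t$-th good has probability at most $2^{1-t}$. The conditioning at most doubles this probability, and leaves it unchanged unless $\theta$ lies among the first $t$ goods. So we can take
$$\eta=\binom{d-1}k^{-1}\sum_{t\ge k}2^{1-t}\binom tk=4\binom{d-1}k^{-1}.$$

Again price $\theta$ at $\frac14$ and the rest at $\frac34$, which is optimal for $\psi_0$. The conditioning raises the probability of liking no good in $\theta$ from $2^{-k}$ to $2^{1-k}$. Revenue therefore rises by $2^{-k-5}$. For fixed $k\ge2$ and large $d$, Lemma B.2 applies with $\alpha=2^{-k-6}$. ∎
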